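\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\K{\mathbb K}
\newcommand\calo{\mathcal O}
\newcommand\cali{\mathcal I}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\HP{HP}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{On the postulation of lines and an arbitrary subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, apart from finitely many triples $(n,m,d)$, the degrees $d$ in which every $m$-regular subscheme of $\P^n$ of codimension at least two has maximal rank together with any number of general lines. In $\P^3$ the threshold is $\frac{3+\sqrt3}{2}m+O(1)$, and plane curves attain it. This extends a theorem of Bauer, Di Rocco, Schmitz, Szemberg and Szpond, who treated a line of multiplicity $m$ in degrees $d\ge 3\binom{m+1}{3}$.

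\medskip\noindent\textbf{Keywords} postulation, general lines, regularity, generic initial ideals

\noindent\textbf{Mathematics Subject Classification} 14C20, 13D40, 14N20
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. The postulation problem for a closed subscheme $X\subset\P^n$ asks how many conditions $X$ imposes on forms of a given degree. The simplest possible answer is the following.

\begin{definition}[Maximal rank]
The scheme $X$ has \emph{maximal rank in degree $d$} if the restriction map $H^0(\calo_{\P^n}(d))\to H^0(\calo_X(d))$ is injective or surjective.
\end{definition}

Hartshorne and Hirschowitz \cite[Theorem 0.1]{HH} proved that a union of general lines in $\P^n$, $n\ge3$, has maximal rank in every degree. Later work added one further component $Y$ to the lines. The case of a fat point was settled by Carlini, Catalisano and Geramita \cite{CCG}, Aladpoosh and Ballico \cite{AB}, and Ballico \cite{Bal16}. Aladpoosh \cite{Ala} settled the case of a double line and stated a conjecture for all fat flats; see \cite{Bal24} for several double lines. For a line of multiplicity $m$ in $\P^3$, Bauer, Di Rocco, Schmitz, Szemberg and Szpond \cite{BDSSS} proved maximal rank in all degrees $d\ge3\binom{m+1}{3}$, whatever the number of lines.

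Here $Y$ will be any closed subscheme of codimension at least two. The role of the multiplicity is taken by the regularity. Recall that $Y$ is \emph{$m$-regular} if $H^i(\cali_Y(m-i))=0$ for all $i>0$, as is the case for a line of multiplicity $m$.

\begin{mainthm}
Let $n\ge3$ and $d\ge m\ge2$. Assume that $n\ge14$, or that $n\ge4$ and $d\ge384$, or that $n=3$ and $d\ge10^{18}$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $m$-regular subscheme $Y\subset\P^n$ of codimension at least two and every $r\ge0$, the union of $Y$ and $r$ general lines has maximal rank in degree $d$.
\item[\rm(ii)] One has
\begin{equation}\label{eq:threshold}
\frac1d\binom{d+n-1}{n}\le\binom{d-m+n-1}{n-1}+1.
\end{equation}
\end{itemize}
\end{mainthm}

The assumption omits only finitely many triples $(n,m,d)$. For $n=3$, inequality \eqref{eq:threshold} reads $(d+\frac32)^2\le3(d-m+\frac32)^2+\frac{11}2$. It holds for $d\ge\frac{3+\sqrt3}{2}m$ and fails for $m\le d\le\frac{3+\sqrt3}{2}m-3$. In $\P^3$ we also prove a linear bound with small constants, and two statements that reach below the threshold.

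\begin{theorem}\label{thm:P3}
Let $Y\subset\P^3$ be an $m$-regular subscheme of dimension at most one. The union of $Y$ and $r$ general lines has maximal rank in degree $d$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $d\ge\max\{15m,200\}$;
\item[\rm(b)] $d-m\ge7d^{14/15}$ and $r\le\binom{d-m+2}{2}$;
\item[\rm(c)] $d-m\ge7d^{14/15}$ and $Y$ is a line of multiplicity $m$.
\end{itemize}
\end{theorem}

The bound in (a) is smaller than that of \cite{BDSSS} for all $m\ge8$, and it applies to every curve. For the fat line itself, (c) replaces $3\binom{m+1}{3}$ by $m+O(m^{14/15})$.

The proof first obtains maximal rank up to an error and then removes the error. For the first step we pass to the generic initial ideal of $Y$ and use the stationarity argument of \AA dlandsvik \cite{Adl}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC}, with a Borel group acting. For the second step we let the lines collide in groups to planar multiple lines. As with the sundials of \cite{HH}, embedded points appear. Proposition~\ref{prop:collision} shows that they are as useful as general points, so that they absorb the error.

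\section{Preliminaries on Borel subspaces}

Let $S=\K[x_0,\dots,x_n]$ with $n\ge3$. For a subspace $V\subset S_d$ and a subscheme $X$, put $V(-X)=V\cap I_X$, and let $V|_X$ be the image of $V$ in $(S/I_X)_d$. For a form $F$, put $V:F=\{G: FG\in V\}$. We write
$$h(V;NB+rL)=\dim V(-X)$$
when $X$ is the union of $N$ general $\GL_{n+1}$-translates of a scheme $B$ and $r$ general lines. By semicontinuity, this dimension can only go up when $V$, the translates or the lines are specialized.

We call $(V,r)$ \emph{nonspecial} if $h(V;rL)=\max\{0,\dim V-r(d+1)\}$. Nonspeciality passes from $r$ to smaller values if $r(d+1)\le\dim V$, and to larger values if $r(d+1)\ge\dim V$. The theorem of Hartshorne and Hirschowitz says that $(S_d,r)$ is always nonspecial.

Let $Y$ be $m$-regular of codimension at least two, and let $d\ge m$. General lines miss $Y$, and $S_d\to H^0(\calo_Y(d))$ is onto. So the union of $Y$ and $r$ general lines has maximal rank in degree $d$ exactly when $((I_Y)_d,r)$ is nonspecial.

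A subspace is \emph{Borel} if it is stable under all invertible substitutions $x_j\mapsto\sum_{i\le j}c_{ij}x_i$. Equivalently, it is spanned by monomials, and its set of monomials is closed under replacing a variable by one of smaller index. By theorems of Galligo and of Bayer and Stillman \cite{BS}, \cite[15.9]{Eis}, the reverse lexicographic generic initial ideal $J$ of $I_Y$ is Borel and is generated in degrees at most $m$. Having height at least two, $J$ contains a power of $x_1$, and hence $(x_0,x_1)^m$. Since $J_d$ is a limit of translates of $(I_Y)_d$, it suffices to prove that $(J_d,r)$ is nonspecial.

\begin{definition}[Levels and admissible numbers]
The \emph{$i$-th level} of $V\subset S_d$ is the image of $V:x_0^i$ in $(S/x_0S)_{d-i}$. Its dimension is denoted by $v_i$, so that $\dim V=\sum v_i$. An integer $r$ is \emph{admissible} for $V$ if there are no indices $i<j$ with $v_i<r<v_j$.
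\end{definition}

Throughout we put
$$T_i=\binom{d-i+n-1}{n-1},\qquad v=T_m,\qquad \sigma=\frac1d\binom{d+n-1}{n}.$$
Thus \eqref{eq:threshold} says that $\sigma\le v+1$. If $V$ contains $[(x_0,x_1)^m]_d$, then
\begin{equation}\label{eq:levels}
v_i\ge v\ \text{ for } i\le m,\qquad v_i=T_i\ \text{ for } i\ge m,\qquad \dim V\ge v\Big(m+1+\frac{d-m}{n}\Big),
\end{equation}
the last expression being the dimension of $[(x_0,x_1)^m]_d$. In particular, every $r\le v$ is admissible.

\begin{lemma}\label{lem:admissible}
Let $V=J_d$ be as above. If $\sigma\le v+1$ and $v\ge2d$, then every $r\le\min\{v_0,\lceil\dim V/(d+1)\rceil\}$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $v_i<r<v_j$ with $i<j$. Then $i\ge1$, and $j<m$ by \eqref{eq:levels}. So $1\le i\le m-2$, and $e=d-m\le d-3$. We show that $\dim V\le(d+1)v_i$, which contradicts the bound on $r$.

Since $v_0>v_i$, there is $l<i$ with $v_l>v_{l+1}$. Replacing one factor $x_1$ by $x_0$ is injective on monomials, so some monomial in level $l$ is free of $x_1$. Hence $x_0^lx_2^{d-l}\in J$. This monomial has a divisor of degree $m$ in $J$, and therefore $x_0^i(x_1,x_2)^{m-i}\subset J$. It follows that
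\begin{equation}\label{eq:vi}
v_i\ge v+(m-i)\binom{e+n-2}{n-2}\ge v+\frac{2(n-1)v}{e+n-1}.
\end{equation}
Put $\gamma=\frac{d+n}{d+1}$, so that $\dim S_d/(d+1)=\gamma\sigma\le\gamma(v+1)$.

Suppose first that $n\le d+2$. Then $(n-1)(d-n+6)\ge d+n$ and $v\ge d+n-4$. So \eqref{eq:vi} gives
$$(d+1)\big(v_i-\gamma(v+1)\big)\ge\frac{v(n-1)(d-n+6)}{d+n-4}-(d+n)\ge0,$$
as required.

Now let $n\ge d+3$. Then $\gamma\ge2$, $v_i\ge2v$ and $T_i\ge T_{m-2}\ge\gamma^2v$. Dividing a monomial in level $l$ by one of its variables gives a monomial in level $l+1$. Counting these divisions, each weighted by the exponent of the variable, gives $(d-l)v_l\le(d-l+n-1)v_{l+1}$. This means that $v_l/T_l$ is nondecreasing in $l$. Hence
$$\frac{\dim V}{d+1}\le\frac{v_i}{T_i}\cdot\frac{\dim S_d}{d+1}+\frac{\dim S_{d-2}}{d+1}\le v_i\,\frac{v+1}{2v}+\frac{v+1}{2}\le v_i.\qedhere$$
\end{proof}

The next lemma is the stationarity lemma of \cite{Adl,Nen,BC}, in a form that does not require $V$ to be an irreducible representation. Fix $V\subset S_d$ and general translates $B_1,B_2,\dots$ of a nonempty scheme $B$. Put
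$$U_t=V(-(B_1\cup\dots\cup B_t)),\qquad \rho_t=\dim U_{t-1}-\dim U_t.$$
For a subspace $W$, let $\rho(W)$ be the number of conditions that a general translate of $B$ imposes on $W$. The sequence $\rho_t=\rho(U_{t-1})$ is nonincreasing, and $\rho_t=0$ forces $U_{t-1}=0$. We call $t$ \emph{stationary} if $\rho_t=\rho_{t+1}>0$.

\begin{lemma}[Stationarity]\label{lem:stat}
If $t$ is stationary, there is a subspace $V'$ with $U_t\subset V'\subset V$, independent of the $B_i$ and stable under the stabilizer of $V$ in $\GL_{n+1}$, such that $\rho(V')=\rho_t$ and
$$V'\longrightarrow\bigoplus_{i=1}^{t+1}V'|_{B_i}$$
is onto. Moreover, for every fixed subspace $W\subset V$,
\begin{equation}\label{eq:max}
\dim V'-t\rho(V')=\dim U_t\ge\dim W-t\rho(W).
\end{equation}
\end{lemma}

\begin{proof}
Let $V'$ be the span of the spaces $U_{t-1}$, taken over the open set of tuples $(B_1,\dots,B_{t-1})$ for which $\dim U_{t-1}$ is minimal. It has the stated invariance, and finitely many independent general tuples suffice to span it.

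For a further general translate $B'$, the spaces $U_t|_{B'}\subset U_{t-1}|_{B'}$ have equal dimension and thus coincide. As $U_t$ is symmetric in $B_1,\dots,B_t$, the space $U_{t-1}|_{B'}$ is unchanged when one $B_i$ is replaced by another general translate. Replacing them one by one shows that $V'|_{B'}=U_{t-1}|_{B'}$. Hence $\rho(V')=\rho_t$.

For $i\le t$ we have $U_t\subset V'\cap U_i\subset V'$, so $\rho(V'\cap U_i)=\rho_t$. This gives the surjectivity and the equality in \eqref{eq:max}. The inequality holds because each $B_i$ imposes at most $\rho(W)$ conditions on $W$.
\end{proof}

\begin{corollary}[cf.\ \cite{BC}]\label{cor:BC}
Let $b=\dim(S/I_B)_d$. If $(N+b)b\le\dim S_d$, then $N$ general translates of $B$ impose $Nb$ conditions on $S_d$.
\end{corollary}

\begin{proof}
The representation $S_d$ is irreducible, so $\rho_t=b$ at every stationary index. If $\rho_N<b$, the sequence therefore decreases strictly from $N$ on until it vanishes. Then $U_{N+b-2}=0$ and $\dim S_d<(N+b)b$.
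\end{proof}

\section{Collisions of lines}

Let $\mu\ge2$ and $\lambda=\binom\mu2\le d$. From now on $B\subset B^+$ denote the multiple lines with ideals
$$I_B=(x_2^\mu,x_3,\dots,x_n),\qquad I_{B^+}=(x_2^\mu,x_2x_3,x_3^2,x_4,\dots,x_n).$$
They are arithmetically Cohen--Macaulay and $\mu$-regular, of degrees $\mu$ and $\mu+1$. On $S_d$ they impose $\mu(d+1)-\lambda$ and $\mu(d+1)-\lambda+d$ conditions. View $F\in(I_B)_d$ as a polynomial in $x_2,\dots,x_n$, and let $\varphi(F)\in\K[x_0,x_1]_{d-1}$ be its coefficient of $x_3$. The kernel of $\varphi$ is $(I_{B^+})_d$.

\begin{lemma}\label{lem:limit}
For every $p\in\P^1$, the space of those $F\in(I_B)_d$ for which $\varphi(F)$ vanishes to order at least $\lambda$ at $p$ is a limit of spaces $(I_X)_d$, where $X$ is a union of $\mu$ disjoint lines.
\end{lemma}

\begin{proof}
We may assume that $p$ is given by $x_1=0$. Let $X$ consist of the lines
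$$x_2=a_i,\quad x_3=b_i,\quad x_4=\dots=x_n=0\qquad(1\le i\le\mu),$$
where $a_i,b_i$ are general linear forms in $x_0,x_1$. Let $\mathcal M$ consist of the monomials of $\K[x_0,x_1,x_2]_d$ not divisible by $x_2^\mu$, and of the monomials $x_0^{d-1-k}x_1^kx_3$ with $k<\lambda$. It has $\mu(d+1)$ elements.

Suppose that a combination $f+x_3x_0^{d-\lambda}g$ of these monomials vanishes on $X$, where $f$ is free of $x_3$ and $g\in\K[x_0,x_1]_{\lambda-1}$. The forms $a_i-a_j$ have $\lambda$ distinct zeros. At the zero of $a_i-a_j$ we have $x_0\ne0$ and $b_i\ne b_j$, so $g$ vanishes there. Hence $g=0$. Then $f$ has the $\mu$ roots $x_2=a_i$, so $f=0$. Thus $\mathcal M$ is a basis of $(S/I_X)_d$.

Take the lexicographic order with $x_n>\dots>x_0$. Every monomial outside $\mathcal M$ is congruent modulo $I_X$ to a combination of smaller ones. Indeed, if it involves only $x_0,x_1,x_2$, we reduce it by $\prod(x_2-a_i)$, and otherwise it exceeds all of $\mathcal M$. So the initial space of $(I_X)_d$ is spanned by the monomials outside $\mathcal M$. This is the space in the statement, and it is a limit of torus translates of $(I_X)_d$.
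\end{proof}

We use Rado's theorem in its defect form \cite{Rado,Per}. Given subspaces $E_1,\dots,E_k$ of a finite-dimensional vector space, the largest dimension spanned by vectors $e_i\in E_i$ is
$$\min_{I\subset\{1,\dots,k\}}\Big(\dim\sum_{i\in I}E_i+k-|I|\Big).$$

\begin{proposition}[Collision inequality]\label{prop:collision}
For every subspace $V\subset S_d$ and all $N,s\ge0$,
$$h(V;(\mu N+s)L)\le\max\big\{h(V;NB+sL)-N\lambda,\ h(V;NB^++sL)\big\}.$$
\end{proposition}

\begin{proof}
Take $N$ general translates $B_i\subset B_i^+$ and $s$ general lines. Let $U\subset V$ be the space of forms vanishing on the $B_i$ and on the lines. Let $\varphi_i:U\to\K[x_0,x_1]_{d-1}$ be the translates of $\varphi$, and let $E_i\subset U^*$ consist of the functionals that factor through $\varphi_i$.

By generality, the dimension $f(t)$ of the sum of $t$ of the $E_i$ depends only on $t$. By submodularity $f$ is concave. Apply Rado's theorem with each $E_i$ repeated $\lambda$ times. We obtain $\lambda$ functionals from each $E_i$ which together span a space of dimension
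$$\min_{0\le t\le N}\big(f(t)+(N-t)\lambda\big)=\min\{N\lambda,f(N)\}.$$

On any space $A$ of binary forms, vanishing to order $\lambda$ at a general point imposes $\min\{\lambda,\dim A\}$ conditions, because the Wronskian of $A$ is nonzero (compare \cite{CM}). No $\lambda$ functionals impose more. Apply this to the image under $\varphi_i$ of the common kernel of the functionals chosen for the other indices. For one $i$ after another, we can then replace the functionals from $E_i$ by the condition that $\varphi_i(F)$ vanish to order $\lambda$ at some point, without lowering the total rank.

The resulting subspace of $U$ has dimension at most $\max\{\dim U-N\lambda,\dim U-f(N)\}$, which is the right hand side of the assertion. By Lemma~\ref{lem:limit} and semicontinuity, its dimension is at least the left hand side.
\end{proof}

Put $\chi=\dim V-r(d+1)$. By the proposition, $(V,r)$ is nonspecial as soon as there are $\mu$ and $N\le r/\mu$ with
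\begin{align}
h(V;NB+(r-\mu N)L)&\le\max\{\chi,0\}+N\lambda,\label{eq:first}\\
h(V;NB^++(r-\mu N)L)&\le\max\{\chi,0\}.\label{eq:second}
\end{align}
When $\chi$ is close to zero, both inequalities leave room for an error.

\section{Proof of the Main Theorem}

All our results follow from the next statement.

\begin{theorem}\label{thm:technical}
Let $d\ge m$, and let $V\subset S_d$ contain $[(x_0,x_1)^m]_d$. Then $(V,r)$ is nonspecial in each of the following cases:
\begin{itemize}
\item[\rm(A)] $n=3$ and $d\ge\max\{15m,200\}$;
\item[\rm(B)] $n\ge4$, $V$ is Borel, $r$ is admissible and $v\big(m+1+\frac{d-m}{n}\big)\ge4(d+1)(d+3)^2$;
\item[\rm(C)] $n=3$, $V$ is Borel, $r$ is admissible and $d-m\ge7d^{14/15}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:P3}]
For (a) and (b), apply (A) and (C) to $V=J_d$. For (c), apply (C) to $V=[(x_0,x_1)^m]_d$. Its levels have nonincreasing dimensions, so every $r$ is admissible.
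\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\sigma>v+1$. Let $Y$ be a hypersurface of degree $m$ in the hyperplane $x_0=0$. It is $m$-regular, and $\dim(I_Y)_d=d\sigma+v$. Take $r=v+1$ general lines. The multiples of $x_0$ vanishing on them form a space of dimension at least $d(\sigma-r)>0$, whereas $\dim(I_Y)_d-r(d+1)=d(\sigma-r)-1$. So (i) fails.

Now suppose that $\sigma\le v+1$. We first check the numerical hypothesis of (B) or (C).
\begin{itemize}
\item Let $n=3$ and $d\ge10^{18}>14^{15}$. Then \eqref{eq:threshold} gives $d-m\ge d/2\ge7d^{14/15}$.
\item Let $n\ge4$ and $d\ge384$. The number $(\sigma-1)/n$ increases with $n$, and for $n=4$ it is at least $d(d+3)^2/96$. So $v/n\ge4(d+3)^2$, which suffices.
\item Let $n\ge14$. As $m\ge2$, we have $\sigma\le\binom{d+n-3}{n-1}+1$, which is false for $d=2,3,4$. For $d\ge5$ it suffices to show $3(\sigma-1)\ge4(d+1)(d+3)^2$. For $(n,d)=(14,5)$ this reads $1833\ge1536$. The left side increases with $n$. Passing from $d$ to $d+1$ multiplies it by at least $\frac{d+n}{d+1}$, and multiplies the right side by at most $\frac{d+5}{d+1}$.
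\end{itemize}
In all three cases we also have $v\ge2d$.

Let $V=J_d$. We may assume that $r\le\lceil\dim V/(d+1)\rceil$. If $r\le v_0$, then $r$ is admissible by Lemma~\ref{lem:admissible}, and Theorem~\ref{thm:technical} applies. If $r>v_0$, the lines meet $x_0=0$ in more than $v_0$ general points. A form in $V$ that vanishes on the lines is then $x_0G$, where $G\in S_{d-1}$ vanishes on them too. Since $rd\ge(v+1)d\ge\dim S_{d-1}$, we get $G=0$ by \cite{HH}.
\end{proof}

It remains to prove Theorem~\ref{thm:technical}.

\subsection{Case (A): specialization to a quadric}

As in \cite{HH,BDSSS}, we move lines into one ruling of a smooth quadric. Thanks to the collision inequality, the number of these lines may simply be rounded.

We may assume that $|\chi|\le d$. Put $M=\lfloor d/15\rfloor\ge\max\{m,13\}$ and $N=3M$, and let $\mu$ be minimal with $N\lambda\ge(M+1)d$. Since $3M\binom M2\ge(M+1)(15M+14)$, we have $\mu\le M$. By minimality, $\lambda\le\frac{14}{39}d+M\le d/2$.

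Let $Q$ be a smooth quadric containing the line $\Lambda=\{x_0=x_1=0\}$. Let $Z_0$ consist either of $N$ translates of $B$ or of $N$ translates of $B^+$, general among those supported on lines in the ruling of $\Lambda$. Define $Z_{i+1}$ by the ideal $I_{Z_i}:Q$, and put
$$V^{(i)}=V:Q^i,\qquad W^{(i)}=V^{(i)}(-Z_i),\qquad a_i=d-2i+1\ge13M\qquad(0\le i\le M).$$

In coordinates adapted to one component of $Z_0$, we have $Q=x_0x_3-x_1x_2$ and $I_B:Q=I_{B^+}:Q=(x_2^{\mu-1},x_3)$. Hence $Z_M=\emptyset$. Also $V^{(i)}$ contains $[(x_0,x_1)^{M-i}]_{d-2i}$ in the original coordinates, so $W^{(M)}=S_{d-2M}$.

On $Q$, the ideal sheaves of the traces of $B$ and $B^+$ are $y(y^{\mu-1},y')$ and $y^2(y^{\mu-2},y')$, where $y=0$ is the support and $y'=0$ is a line of the other ruling. So the trace of $Z_i$ consists of $g_i\le6M$ lines, counted with multiplicity, and a residual part. The residual part consists of at most $N$ schemes of length less than $M$ on distinct lines of the other ruling.

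The space $V^{(i)}|_Q$ contains all sections vanishing on the divisor $M\Lambda$. It follows that the trace of $Z_i$, together with $\ell$ further lines of the ruling of $\Lambda$, imposes independent conditions on $V^{(i)}|_Q$ whenever
\begin{equation}\label{eq:ell}
0\le\ell\le a_i-g_i-2M.
\end{equation}
By the residual exact sequence and descending induction, $V^{(i)}$ maps onto $H^0(\calo_{Z_i}(d-2i))$, and $W^{(i)}|_Q$ is the whole subspace of $V^{(i)}|_Q$ vanishing on the trace of $Z_i$. Thus $\ell$ lines as in \eqref{eq:ell} impose $\ell a_i$ conditions on $W^{(i)}|_Q$. The dimension $\tau_i=\dim W^{(i)}-\dim W^{(i+1)}$ of this space satisfies
$$a_i(a_i-g_i-2M)\le\tau_i\le a_i(a_i-g_i).$$

Starting from $s_0=r-\mu N$, we construct integers $s_i$ such that $\chi_i=\dim W^{(i)}-s_ia_i$ satisfies $|\chi_i-\chi_0|\le id$. Here $\chi_0=\chi+N\lambda$ for $B$, and $\chi_0=\chi-N(d-\lambda)$ for $B^+$. Given $s_i$ with $i<M$, we have $|\chi_i|\le(4M+1)d\le5Ma_i$. The space $S_{d-2i}$ has dimension $a_i(a_i+1)(a_i+2)/6$, and $W^{(i)}$ has codimension at most
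$$a_i\Big(\binom{M+1}{2}+N(\mu+1)\Big)\le\tfrac72M(M+1)a_i$$
in it. With $a_i\ge13M$ these bounds give $3Ma_i\le2s_i\le a_i^2/3+2a_i$, and therefore
$$0\le\frac{\tau_i-2s_i}{a_i-2}\le a_i-g_i-2M.$$
Let $\ell_i$ be this quotient, rounded down in the case of $B$ and up in the case of $B^+$. It satisfies \eqref{eq:ell}, and $\ell_i\le s_i$. Put $s_{i+1}=s_i-\ell_i$. Then
$$\eps_i=\chi_i-\chi_{i+1}=\tau_i-\ell_ia_i-2s_{i+1}$$
lies in $[0,d]$ for $B$ and in $[-d,0]$ for $B^+$.

Move $\ell_i$ of the $s_i$ lines into the ruling. The others meet $Q$ in $2s_{i+1}$ general points, so
$$h(W^{(i)};s_iL)\le h(W^{(i+1)};s_{i+1}L)+\max\{\eps_i,0\}.$$
Finally, $h(W^{(M)};s_ML)=\max\{\chi_M,0\}$ by \cite{HH}. For $B$ we obtain $h(W^{(0)};s_0L)\le\max\{\chi_0,Md\}$, which proves \eqref{eq:first}. For $B^+$ we have $\chi_M\le d-N(d-\lambda)+Md\le0$, which proves \eqref{eq:second}.\qed

\subsection{Case (B): double lines}

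The number $r_0=4(d+3)^2$ satisfies $r_0\le v$ and $r_0(d+1)\le\dim V$, so we may assume that $r\ge r_0$. Take $\mu=2$, so that $\lambda=1$, and write $r=2N+\eps$ with $\eps\in\{0,1\}$. Then $N\ge d(2d+1)$ and $N\ge21d+3$.

\begin{lemma}\label{lem:double}
Apply Lemma~\ref{lem:stat} to $V$ and to $D=B$ or $D=B^+$, of degree $c=2$ or $c=3$. Let $t\ge d+1$ be stationary, let $j$ be the lowest nonzero level of $V'$, and put $\delta=d-j$. Then $\delta\ge1$, $v_j\ge c(t+1)$, and $V'|_{D'}=x_0^j(S/I_{D'})_\delta$ for a general translate $D'$. In particular $\rho(V')=c\delta+1$.
\end{lemma}

\begin{proof}
The space $V'$ is Borel. Divide the surjection of Lemma~\ref{lem:stat} by $x_0^j$ and reduce modulo $x_0$. This shows that the $j$-th level of $V'$ maps onto a sum of $t+1>d+1$ nonzero spaces. So this level does not lie in $\K[x_1,x_2]$, which gives $\delta\ge1$ and $x_0^jx_1^{\delta-1}x_3\in V'$. Hence $V'|_D=x_0^j(S/I_D)_\delta$. The same holds for $D'$, because a general translate of $D$ is obtained by a triangular substitution. Each of the $t+1$ summands therefore has dimension $c$.
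\end{proof}

\paragraph{Inequality \eqref{eq:first}.}
Let $X$ consist of $N$ general translates of $B$ and $\eps$ general lines. If its components impose independent conditions on $V$, then $\dim V(-X)=\chi+N$. Suppose they do not. Then $\rho_{N+\eps}\le2d$ for the translates of $B$.

We claim that no $t\ge N+\eps$ is stationary. Otherwise Lemma~\ref{lem:double} gives $v_j>r$, so $v_i\ge r$ for all $i<j$ by admissibility. Filter the map $V\to\bigoplus_C(S/I_C)_d$ by powers of $x_0$, where $C$ runs over the components of $X$. The space $V'$ maps onto the multiples of $x_0^j$. For $i<j$, the $i$-th graded map evaluates the $i$-th level on $N$ general tangent vectors and $\eps$ general points of the hyperplane $x_0=0$. It is onto, since in characteristic zero a general tangent vector imposes two conditions on any space of forms of dimension at least two. So the whole map is onto, a contradiction.

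Thus $\dim U_N\le2d+(2d-1)+\dots+1=d(2d+1)\le N$, and \eqref{eq:first} holds.

\paragraph{Inequality \eqref{eq:second}.}
For the translates of $B^+$ we have $\rho_t\le3d+1$. If $U_N\ne0$, some $t$ with $N-3d\le t\le N$ is therefore stationary. It satisfies $7t\ge3r$. Lemma~\ref{lem:double} gives $v_j>r$, and admissibility gives $\dim V'\le\dim V-rj$.

If $\delta\ge2$, then $t(3\delta+1)\ge r(\delta+1)$, and so
$$\dim U_N\le\dim V'-t(3\delta+1)\le\chi.$$
If $\delta=1$, then $U_N\subset V'\subset x_0^{d-1}S_1$. On linear forms, $N$ general translates of $B^+$ and $\eps$ general lines impose the same conditions as $2r$ general points. So the left side of \eqref{eq:second} equals $\max\{0,\dim V'-2r\}\le\max\{0,\chi\}$.\qed

\subsection{Case (C): planar lines of large multiplicity}

In $\P^3$ there are too few lines for the choice $\mu=2$. We take $\mu$ large, include the multiple lines in the fixed scheme, and apply Lemma~\ref{lem:stat} to the simple lines only. We write $\HP_Z$ for the Hilbert polynomial of $Z$.

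\begin{lemma}\label{lem:window}
Let $n=3$, and let $V\supset[(x_0,x_1)^m]_d$ be Borel. Let $Z$ be a general translate of a $\kappa$-regular curve of degree $z$, with $1\le\kappa\le d-m$, or let $Z=\emptyset$ and $\kappa=z=0$. Let $a$ be the least integer with $a^3\ge\kappa(d+1)^2$. Suppose that $s\ge\max\{1,2a^2\}$ and that $s+z$ is admissible for $V$. Put
$$u=\max\Big\{\dim V-\HP_Z(d)-s(d+1),\ \binom d2\Big\}.$$
Then $h(V(-Z);sL)\le u$, and $h(V(-Z);s'L)=0$ for all $s'>s+d+1+u/\sqrt s$.
\end{lemma}

\begin{proof}
\emph{Step 1: a monomial degeneration.} Let $G$ be the group of triangular substitutions in $x_1,x_2,x_3$ alone. We claim that $V(-Z)$ has a $G$-stable limit of translates $W\subset V$, with levels of dimensions $w_i$, such that
\begin{itemize}
\item[(1)] $\dim W=\dim V-\HP_Z(d)$, and $w_i=v_i-z$ for $i<d-\kappa$;
\item[(2)] $W$ contains all but at most $\kappa(d+1)$ of the monomials of $V$ with any given exponent of $x_1$.
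\end{itemize}
For $Z=\emptyset$ take $W=V$. Otherwise, if $Z$ misses the line $y=y'=0$, the Koszul complex of $y,y'$ and $\kappa$-regularity show that $[(y,y')^b]_k$ maps onto $H^0(\calo_Z(k))$ whenever $k-b\ge\kappa-1$. We use this twice.

First, $V:x_0^i$ maps onto $H^0(\calo_Z(d-i))$ for $i\le d-\kappa$. As $x_0$ is a nonzerodivisor modulo $I_Z$, property (1) holds for $V(-Z)$. It also holds for the initial space $W_0\subset V$ of $V(-Z)$ in the reverse lexicographic order with $x_1>x_2>x_3>x_0$.

Second, every monomial in $\K[x_1,x_2]_\kappa$ is congruent modulo $(x_0,x_3)$ to an element of $I_Z$, and is the initial monomial of that element. Since $V$ is Borel, $V:x_3^\kappa$ is the space of forms $F$ with $S_\kappa F\subset V$. So $W_0$ contains the $G$-stable space $P=\K[x_1,x_2]_\kappa\cdot(V:x_3^\kappa)$.

By Borel's fixed point theorem, the closure of the $G$-orbit of $W_0$ contains a fixed point $W$. It is spanned by monomials, satisfies (1), and lies between $P$ and $V$. For fixed exponents of $x_0$ and $x_1$, only the $\kappa$ monomials of $V$ with the largest exponents of $x_3$ can lie outside $P$. This gives (2).

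It suffices to prove the assertions for $W$. We apply Lemma~\ref{lem:stat} to $W$ and general lines.

\smallskip
\emph{Step 2: stationary indices.} Let $t\ge s$ be stationary, and let $W'\subset W$ be the corresponding $G$-stable space. Use $x_0,x_1$ as coordinates on the lines. To a monomial $x_0^ix_1^jx_2^{\alpha_2}x_3^{\alpha_3}$ attach the interval $[i,i+|\alpha|]$, where $|\alpha|=\alpha_2+\alpha_3$. On a general line the monomial restricts into the span of the $x_0^kx_1^{d-k}$ with $k$ in its interval. If it lies in $W'$, then so does $x_0^ix_1^j\K[x_1,x_2]_{|\alpha|}$, which restricts onto that span. So the restriction of $W'$ is spanned by the $x_0^kx_1^{d-k}$ with $k\in A$, where $A$ is the union of the intervals of the monomials of $W'$.

Let $[p,q]$ be the last maximal block of consecutive integers in $A$, and put $\ell=q-p+1$. By Lemma~\ref{lem:stat},
\begin{itemize}
\item[$(*)$] the span of the monomials of $W'$ with interval in $[p,q]$ maps onto the sum, over $t+1$ general lines, of the spaces $\langle x_0^kx_1^{d-k}:p\le k\le q\rangle$.
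\end{itemize}
Let $\Gamma$ be the set of exponents $\alpha$ occurring in these monomials. Each occurs at most $\ell-|\alpha|$ times, so
$$(t+1)\ell\le\ell\,|\Gamma|-\sum_{\alpha\in\Gamma}|\alpha|.$$
In particular $s<|\Gamma|\le\ell^2$, and thus
\begin{equation}\label{eq:sqrt}
\rho_t\ge\ell\ge\sqrt s.
\end{equation}
At most $a^2$ exponents have $|\alpha|<a$, while $|\Gamma|>2a^2$. So $\sum|\alpha|\ge a^3\ge\kappa(d+1)\ell$, and hence
\begin{equation}\label{eq:Gamma}
|\Gamma|\ge t+1+\kappa(d+1).
\end{equation}

We claim that $q=d$. Suppose not. Since $V$ is Borel, for each $\alpha\in\Gamma$ it contains
$$x_0^{q+1-|\alpha|}x_1^{d-q-1}x_2^{\alpha_2}x_3^{\alpha_3}.$$
These monomials are not in $W'$, and their intervals lie in $[p,q+1]$. By (2) and \eqref{eq:Gamma}, at least $t+1$ of them are in $W$. Adding those to $W'$ raises its dimension by at least $t+1$ and raises $\rho(W')$ by at most one. This contradicts \eqref{eq:max}.

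Only monomials in level $p$ contribute to the coefficient with $k=p$ in $(*)$, so $w_p\ge t+1>s$. The levels from $d-\kappa$ on have dimension at most $(\kappa+1)^2\le s$. Hence $p<d-\kappa$, and $v_p>s+z$ by (1). Admissibility and (1) now give $w_i\ge s$ for all $i<p$.

Filter the restriction of $W$ to $s$ general lines by powers of $x_0$. For $i<p$, the graded map evaluates level $i$ at $s$ general points, so it is onto. The multiples of $x_0^p$ are in the image by $(*)$, because $q=d$. We have shown that if some $t\ge s$ is stationary, then $s$ general lines impose $s(d+1)$ conditions on $W$.

\smallskip
\emph{Step 3: conclusion.} If $s$ general lines impose fewer conditions, then $\rho_s\le d$ and no $t\ge s$ is stationary, so $\dim U_s\le\binom d2$. In either case $\dim U_s\le u$. Among the indices $t>s$ with $\rho_t>0$, at most $d+1$ are not stationary, and by \eqref{eq:sqrt} at most $u/\sqrt s$ are stationary. Hence $U_{s'}=0$.
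\end{proof}

We can now prove (C). By \eqref{eq:levels}, the number $r_0=\lfloor v/3\rfloor$ is admissible and satisfies $r_0(d+1)\le\dim V$. So we may assume that
$$r\ge r_0\ge\tfrac16(d-m)^2\ge\tfrac{49}{6}d^{28/15}.$$
If $\chi\ge\binom d2$, then Lemma~\ref{lem:window} with $Z=\emptyset$ gives the result. Let $\chi<\binom d2$, and choose
$$\mu=\lfloor d^{2/5}\rfloor,\qquad N=\lceil d^2/\lambda\rceil,\qquad \kappa=\lceil8d^{4/5}\rceil.$$
The hypothesis forces $d\ge7^{15}$. Hence $\lambda\le d$, $\kappa\le d-m$, and, with $a$ as in the lemma,
$$2d^{6/5}\le N\le2.01\,d^{6/5},\qquad(\mu+1)\kappa\le8.01\,d^{6/5},\qquad r-(\mu+1)N\ge8.1\,d^{28/15}\ge2a^2.$$

In degree $\kappa-1$, each of $B$ and $B^+$ imposes $b\le(\mu+1)\kappa$ conditions, and
$$(N+b)b\le81\,d^{12/5}\le\kappa^3/6\le\dim S_{\kappa-1}.$$
By Corollary~\ref{cor:BC}, a union $Z$ of $N$ general translates of $B$, or of $B^+$, has $H^1(\cali_Z(\kappa-1))=0$. Its components are disjoint and $\mu$-regular, so $Z$ is $\kappa$-regular.

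For $B$, apply Lemma~\ref{lem:window} with $s=r-\mu N$. It bounds the left side of \eqref{eq:first} by $\max\{\chi+N\lambda,\binom d2\}$. Since $N\lambda\ge d^2$, this proves \eqref{eq:first}.

For $B^+$, apply it with $s=r-(\mu+1)N$. Now $u=\max\{\chi+N(\lambda+1),\binom d2\}\le2d^2$, and
$$d+1+u/\sqrt s\le d+1+d^{16/15}<N.$$
The second assertion of the lemma, with $s'=s+N=r-\mu N$, proves \eqref{eq:second}. This completes the proof of Theorem~\ref{thm:technical}.\qed

\section{Final remarks}

Our proof that (i) implies (ii) works for all triples $(n,m,d)$. For the converse we need enough lines for their collisions to outweigh the error in Lemma~\ref{lem:stat}, and so finitely many triples remain undecided. For the same reason Theorem~\ref{thm:P3} does not recover the cases $m\le7$, $d<200$ of \cite{BDSSS}. We have not tried to optimize the constants $14$, $384$ and $10^{18}$, and we expect that none of them is needed.

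\begin{conjecture}
Conditions {\rm(i)} and {\rm(ii)} of the Main Theorem are equivalent for all $n\ge3$ and $d\ge m\ge2$.
\end{conjecture}

Below the threshold, the bound on $r$ in Theorem~\ref{thm:P3}(b) cannot be raised. Whenever \eqref{eq:threshold} fails, the proof of the Main Theorem shows that a plane curve of degree $m$ together with $\binom{d-m+2}{2}+1$ general lines does not have maximal rank in degree $d$.

\end{document}
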